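\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\f}[1]{\mathcal{#1}}
\newcommand{\g}[1]{\mathbb{#1}}
\newcommand{\TAlg}{\textnormal{T-Alg}}
\newcommand{\fTAlg}{\textnormal{T-}\mathbb{A}\textnormal{lg}}
\newcommand{\fMon}{\mathbb{M}\textnormal{on}}
\newcommand{\Cat}{\textnormal{Cat}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\To}{\Rightarrow}

\title{Two dimensional monadicity without completeness}
\author{Claude}
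\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18N15, 18C15}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for an $\f F$-category over an arbitrary 2-category to be that of the algebras and the lax, pseudo or colax morphisms for a 2-monad. No limits or colimits are assumed in the base. The conditions describe the loose morphisms out of free objects and ask for the creation of certain split Kan extensions; a variant detects monadicity up to biequivalence. We deduce a sharper form of Bourke's monadicity theorem, and show that its completeness hypothesis on the base cannot simply be deleted.
\end{abstract}

\maketitle

\section{Introduction}

To see that groups are the algebras for a monad on sets one need not know what a free group looks like. Beck's theorem \cite{Beck} asks only that the forgetful functor have a left adjoint and create the coequalisers of those pairs which split in the base. This criterion is necessary as well as sufficient, and it puts no condition on the base category.

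A 2-monad $T$ on a 2-category $\f B$ has strict, pseudo, lax and colax morphisms of algebras. The strict ones are recognised by the enriched form of Beck's theorem \cite{Dubuc}. Bourke \cite{Bourke} showed how to recognise the others. For $w\in\{l,p,c\}$ he treats the strict morphisms and the $w$-morphisms together, as the \emph{tight} and \emph{loose} morphisms of an $\f F$-category $\fTAlg_w$. His main theorem \cite[Section 6.2]{Bourke} states that an $\f F$-functor $H:\g A\to\f B$ is \emph{$w$-monadic}, so that $\g A\simeq\fTAlg_w$ over $\f B$, provided that
\begin{itemize}
\item[(B1)] its tight part $H_\tau$ is monadic;
\item[(B2)] $\g A$ has $\bar w$-limits of loose morphisms;
\item[(B3)] $\f B$ has $\bar w$-limits of arrows;
\item[(B4)] $H$ is $w$-doctrinal: it lifts certain adjunctions uniquely ($w$-Refl), detects morphisms of such adjunctions ($w$-Morph) and is locally faithful.
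\end{itemize}
This is the form in which the result has since been used, for instance in \cite{GJO} and \cite{Ko}. Unlike Beck's theorem it is not a characterisation, since the forgetful $\f F$-functor of a 2-monad need satisfy neither (B2) nor (B3). It also leaves out situations, such as that of \cite[Section 7.4]{Bourke}, in which the comparison is only a biequivalence.

Our aim is to give a characterisation. Theorem~\ref{thm:monadicity} states that \emph{an $\f F$-functor $H:\g A\to\f B$ to any 2-category is $w$-monadic if and only if
\begin{enumerate}
\item $H_\tau$ is monadic;
\item its left adjoint is a left $w$-adjoint;
\item $H$ strictly creates split $w$-extensions.
\end{enumerate}}
\noindent In the lax case (2) says that a 2-cell from a tight to a loose morphism out of a free object is freely determined by its restriction to the generators. Condition (3) is an analogue for morphisms of Beck's condition for objects: it concerns Kan extensions of descent data along forks which split in the base. If the word ``strictly'' is dropped, one obtains a characterisation of monadicity up to biequivalence.

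The result also improves Bourke's theorem in its own terms. Suppose that idempotents split in $\f B$ and that (B1) and (B2) hold. Then $w$-monadicity is equivalent to $w$-Refl alone (Theorem~\ref{thm:limits}). Some hypothesis on $\f B$ is needed here, as (B1), (B2) and (B4) do not imply monadicity even up to biequivalence (Example~\ref{ex:base}). As in \cite{Bourke} we consider only strict algebras for strict 2-monads. For pseudoalgebras and their pseudomorphisms there is the Beck theorem of \cite{LMV}.

Several of our ingredients have a history. The description of weak morphisms as descent data goes back to Street \cite{Street}; see also \cite{Lack02}. The technique of Proposition~\ref{prop:creates} is that of algebraic Kan extensions \cite{MT,Koudenburg,Weber}, and Lucatelli Nunes \cite{LN} has related descent data to absolute Kan extensions. Left $w$-adjoints give a particularly strict kind of lax adjunction; compare \cite{Bunge,Stepan}. For suitable 2-monads on complete and cocomplete bases, Bourke and Garner \cite{BG} describe the weak morphisms by a universal property different from ours.

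Section 2 fixes notation. Sections 3 and 4 introduce conditions (3) and (2) and verify them for algebras. Section 5 derives from them a universal property of $\fTAlg_w$, which takes over the role of the orthogonality theorem of \cite{Bourke}. The monadicity theorems are in Section 6, and Section 7 contains examples and counterexamples.

\section{$\f F$-categories of algebras}

We recall what we need from \cite{LS} and \cite{Bourke}. Horizontal composition is written by juxtaposition or a dot, and vertical composition by $\circ$. The hom-categories of our 2-categories may be large.

\subsection{$\f F$-categories}
An $\f F$-category $\g A$ is a 2-category $\f A_\lambda$ together with a locally full sub-2-category $\f A_\tau$ containing every object. The 1-cells of $\f A_\lambda$ are called loose and written $A\lto B$; those of $\f A_\tau$ are called tight. An $\f F$-functor $H$ is a 2-functor $H_\lambda$ restricting to a 2-functor $H_\tau$ on the tight parts. It is an equivalence just when $H_\tau$ and $H_\lambda$ are both 2-equivalences. We regard a 2-category as an $\f F$-category in which every 1-cell is tight.

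\subsection{Algebras}
Let $(T,\mu,\eta)$ be a 2-monad on $\f B$. A lax morphism $(A,a)\lto(B,b)$ of strict algebras is a 1-cell $f$ with a 2-cell $\bar f:b.Tf\To f.a$ such that
\begin{equation}\label{eq:lax}
\bar f.\eta_A=1\qquad\text{and}\qquad \bar f.\mu_A=(\bar f.Ta)\circ(b.T\bar f).
\end{equation}
It is pseudo if $\bar f$ is invertible, and strict if $\bar f$ is an identity. The composite $gf$ carries the 2-cell $(g.\bar f)\circ(\bar g.Tf)$. An algebra 2-cell $(f,\bar f)\To(g,\bar g)$ is a 2-cell $\alpha:f\To g$ with
\begin{equation}\label{eq:cell}
(\alpha.a)\circ\bar f=\bar g\circ(b.T\alpha).
\end{equation}
It is invertible as soon as it is so in $\f B$. Colax morphisms have $\bar f$ reversed. For $w\in\{l,p,c\}$ the $\f F$-category $\fTAlg_w$ has tight part $\TAlg_s$ and loose part $\TAlg_w$. We write $U:\fTAlg_w\to\f B$ for the forgetful $\f F$-functor.

\subsection{The comparison}
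Let $H:\g A\to\f B$ be an $\f F$-functor to a 2-category. If $H_\tau$ has a left 2-adjoint $F$, with unit $\eta$ and counit $\epsilon$, we put $T=HF$. The Eilenberg--Moore comparison $E:\f A_\tau\to\TAlg_s$ sends $A$ to $(HA,a)$, where $a=H\epsilon_A$. We call $H_\tau$ (strictly) monadic if $E$ is a 2-equivalence (an isomorphism). To say that $E$ \emph{extends} to an $\f F$-functor $E':\g A\to\fTAlg_w$ will mean that $E'_\tau=E$ and $UE'=H$.

\begin{Definition}
$H$ is \emph{$w$-monadic} if $H_\tau$ has a left 2-adjoint and $E$ extends to an equivalence $\g A\to\fTAlg_w$. It is \emph{weakly $w$-monadic} if $H_\tau$ is monadic and $E$ extends to an $\f F$-functor whose loose part is a biequivalence.
\end{Definition}

\subsection{Duality}
Reversing 2-cells exchanges lax and colax morphisms. Each notion below is defined for $w=c$ by applying the case $w=l$ to $H^{co}$, and each result for $w=c$ follows in the same way. \emph{In definitions and proofs we therefore take $w\in\{l,p\}$.} A \emph{$w$-cell} is an arbitrary 2-cell if $w=l$ and an invertible one if $w=p$.

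\section{Split extensions and their creation}

Doctrinal adjunction lifts a right adjoint, which is a special kind of Kan extension. When the base lacks limits there may be too few adjunctions for this to be informative. In this section we describe a class of extensions of which every 2-monad has a sufficient supply.

\subsection{Extension problems}
A \emph{problem} $P$ in a 2-category consists of 1-cells as on the solid part of
$$\xymatrix{Y \ar@<.6ex>[r]^{d}\ar@<-.6ex>[r]_{e} & X \ar[r]^{p} \ar[dr]_{h} & A \ar@{.>}[d]^{f} \\ && B}$$
with $pd=pe$, together with a 2-cell $\theta:hd\To he$. A \emph{cocone} on $P$ is a 1-cell $f:A\to B$ with a 2-cell $\phi:h\To fp$ such that
\begin{equation}\label{eq:cocone}
(\phi e)\circ\theta=\phi d .
\end{equation}
It is a \emph{$w$-cocone} if $\phi$ is a $w$-cell. A morphism of cocones $(f,\phi)\to(g,\psi)$ is a 2-cell $\gamma:f\To g$ with $(\gamma p)\circ\phi=\psi$. An \emph{extension} is an initial cocone. For any $\gamma:f\To g$ the pair $(g,(\gamma p)\circ\phi)$ is a cocone; so if $(f,\phi)$ is an extension then $\gamma$ is determined by $(\gamma p)\circ\phi$. When $d$, $e$ and $\theta$ are identities, an extension is a left Kan extension of $h$ along $p$.

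We call a cocone $(f,\phi)$ \emph{split} if there are 1-cells $s_0:A\to X$ and $s_1:X\to Y$ with
$$ps_0=1,\qquad ds_1=1,\qquad es_1=s_0p,\qquad \phi s_0=1 .$$
The first three equations say that the fork is a split coequaliser.

\begin{Lemma}\label{lem:split}
A split cocone is an extension. It remains split after applying any 2-functor, and after postcomposing with any 1-cell $B\to C$.
\end{Lemma}
\begin{proof}
For any cocone $(g,\psi)$, whiskering \eqref{eq:cocone} by $s_1$ gives $(\psi s_0p)\circ(\theta s_1)=\psi$. Taking $\psi=\phi$ shows that $\theta s_1=\phi$. Hence $\gamma=\psi s_0$ satisfies $(\gamma p)\circ\phi=\psi$, and whiskering this equation by $s_0$ shows that it has no other solution. The second claim is clear from the defining equations.
\end{proof}

\subsection{Creation}
A problem in an $\f F$-category $\g A$ is \emph{tight} if $d,e,p,h$ are tight. Cocones on it are always taken in $\f A_\lambda$.

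\begin{Definition}
An $\f F$-functor $H:\g A\to\f B$ \emph{reflects split $w$-extensions} if each $w$-cocone on a tight problem $P$, whose image under $H$ is split, is an extension. We say that $H$
\begin{itemize}
\item \emph{creates} split $w$-extensions if, in addition, each split $w$-cocone on such an $HP$ is isomorphic to the image of a $w$-cocone on $P$;
\item \emph{strictly creates} them if, in addition, each split $w$-cocone on such an $HP$ is the image of exactly one $w$-cocone on $P$.
\end{itemize}
\end{Definition}

\begin{Proposition}\label{prop:creates}
For any 2-monad $T$ on any 2-category, $U:\fTAlg_w\to\f B$ strictly creates split $w$-extensions.
\end{Proposition}
\begin{proof}
Let $P$ be a tight problem on algebras $(Y,y)$, $(X,x)$, $(A,a)$, $(B,b)$, and let $(f,\phi)$ be a split $w$-cocone on $UP$. By Lemma~\ref{lem:split}, $(b.Tf,b.T\phi)$ is an extension for the problem $(Td,Te,Tp,b.Th,b.T\theta)$. Since $d,e,p,h$ are strict and $\theta y=b.T\theta$, the pair $(fa,\phi x)$ is a cocone on the same problem. So there is a unique $\bar f:b.Tf\To fa$ with
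\begin{equation}\label{eq:lift}
(\bar f.Tp)\circ(b.T\phi)=\phi x .
\end{equation}
Explicitly $\bar f=\phi.x.Ts_0$, which is a $w$-cell.

Whiskering \eqref{eq:lift} by $\eta_X$ gives $(\bar f.\eta_A.p)\circ\phi=\phi$, so $\bar f.\eta_A=1$. For the second axiom in \eqref{eq:lax} we use that $(b.Tb.T^2f,\,b.Tb.T^2\phi)$ is an extension. By \eqref{eq:lift} we have
\begin{align*}
(\bar f.\mu_A.T^2p)\circ(b.Tb.T^2\phi)&=\phi.x.\mu_X,\\
(\bar f.Ta.T^2p)\circ(b.T\bar f.T^2p)\circ(b.Tb.T^2\phi)&=(\bar f.Tp.Tx)\circ(b.T\phi.Tx)=\phi.x.Tx ,
\end{align*}
and the right hand sides agree. Thus $(f,\bar f)$ is a $w$-morphism. Equation \eqref{eq:lift} says exactly that $\phi$ is an algebra 2-cell, and \eqref{eq:cocone} lifts because $U$ is locally faithful. So the cocone has exactly one lifting.

Now let $((g,\bar g),\psi)$ be any cocone on $P$, and let $\gamma:f\To g$ be the unique morphism of the underlying cocones. Whisker each of $(\gamma a)\circ\bar f$ and $\bar g\circ(b.T\gamma)$ by $Tp$ and precompose with $b.T\phi$. The first gives $\psi x$ by \eqref{eq:lift}. So does the second, because $\psi$ is an algebra 2-cell. Hence the two are equal, $\gamma$ is an algebra 2-cell, and the lifted cocone is an extension.
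\end{proof}

\begin{Remark}\label{rk:absolute}
Call an extension \emph{absolute} if it remains an extension after applying any 2-functor and then postcomposing with any 1-cell. For $w=l$ the proof above uses only this property. So in the lax and colax cases ``split'' may be replaced by ``absolute'' in Theorems~\ref{thm:local} and~\ref{thm:monadicity}, as in Par\'e's form of Beck's theorem \cite{Pare}. An adjunction $p\dashv r$ exhibits $r$ as an absolute extension of the identity along $p$, and in that case the proof produces Kelly's lax structure on a right adjoint \cite{Kelly}.
\end{Remark}

\section{Loose morphisms as extensions}

In this section $H:\g A\to\f B$ is an $\f F$-functor and $F$ is a left 2-adjoint of $H_\tau$. We impose one condition on $F$, and use it to attach a tight problem to each loose morphism.

\subsection{Left $w$-adjoints}
For $X\in\f B$ and $B\in\g A$ consider the restriction functor
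$$\rho:\f A_\lambda(FX,B)\to\f B(X,HB),\qquad \rho g=Hg.\eta_X .$$
On the full subcategory $\f A_\tau(FX,B)$ it is an isomorphism, with inverse $u\mapsto u^\sharp=\epsilon_B.Fu$ on both 1-cells and 2-cells.

\begin{Definition}
$F$ is a \emph{left $l$-adjoint} of $H$ if each $\rho$ is bijective on the 2-cells $t\To g$, for all tight $t:FX\to B$ and loose $g:FX\lto B$. It is a \emph{left $p$-adjoint} if each $\rho$ is fully faithful.
\end{Definition}

\begin{Lemma}\label{lem:criterion}
Suppose that for each $g:FX\lto B$ there is a $w$-cell $\kappa_g:(\rho g)^\sharp\To g$ with $\rho\kappa_g=1$. If $w=l$, suppose also that
\begin{equation}\label{eq:kappa}
\alpha=\kappa_g\circ(\rho\alpha)^\sharp\qquad\text{for all }\alpha:t\To g\text{ with $t$ tight.}
\end{equation}
Then $F$ is a left $w$-adjoint.
\end{Lemma}
\begin{proof}
If $w=l$ then $\beta\mapsto\kappa_g\circ\beta^\sharp$ is the required inverse. If $w=p$ then each loose $g$ is isomorphic to a tight morphism, and $\rho$ is fully faithful on those.
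\end{proof}

\begin{Proposition}\label{prop:free}
The free algebra 2-functor is a left $w$-adjoint of $U:\fTAlg_w\to\f B$. Moreover \eqref{eq:kappa} holds, for either value of $w$, with $\kappa_g=\bar g.T\eta_X$.
\end{Proposition}
\begin{proof}
Let $(g,\bar g):(TX,\mu_X)\lto(B,b)$. Then $\kappa_g:b.T(g\eta_X)\To g$ is a $w$-cell, and $\kappa_g.\eta_X=\bar g.\eta_{TX}.\eta_X=1$. It is an algebra 2-cell because, by \eqref{eq:lax},
$$\kappa_g.\mu_X=\bar g.\mu_{TX}.T^2\eta_X=\big((\bar g.T\mu_X)\circ(b.T\bar g)\big).T^2\eta_X=\bar g\circ(b.T\kappa_g).$$
An algebra 2-cell $\alpha:t\To g$ with $t$ strict satisfies $\alpha.\mu_X=\bar g\circ(b.T\alpha)$. Whiskering this by $T\eta_X$ gives \eqref{eq:kappa}.
\end{proof}

\subsection{The counit at a loose morphism}
For the rest of this section let $F$ be a left $w$-adjoint. We shall often use the following consequence.
\begin{itemize}
\item[$(*)$] Two parallel 2-cells whose domain is a tight morphism $FX\to B$ are equal if their images under $\rho$ are equal.
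\end{itemize}
Put $Q=FH:\f A_\lambda\to\f A_\tau$. For $f:A\lto B$, both $\epsilon_B.Qf$ and $f.\epsilon_A$ restrict to $Hf$. Hence there is a unique 2-cell
$$\epsilon_f:\epsilon_B.Qf\To f.\epsilon_A\qquad\text{with}\qquad\rho\epsilon_f=1 ,$$
and it is a $w$-cell.

\begin{Lemma}\label{lem:counit}
\begin{enumerate}
\item $\epsilon_f=1$ if $f$ is tight.
\item $\epsilon_{gf}=(g.\epsilon_f)\circ(\epsilon_g.Qf)$ for composable $f$ and $g$.
\item $(\alpha.\epsilon_A)\circ\epsilon_f=\epsilon_g\circ(\epsilon_B.Q\alpha)$ for $\alpha:f\To g$.
\item $\epsilon_f.\epsilon_{QA}=(\epsilon_f.Q\epsilon_A)\circ(\epsilon_B.Q\epsilon_f)$.
\end{enumerate}
In particular $\tilde f=(Hf,H\epsilon_f)$ is a $w$-morphism $EA\lto EB$.
\end{Lemma}
\begin{proof}
We apply $(*)$. Both sides restrict to identities in (1) and (2), to $H\alpha$ in (3), and to $H\epsilon_f$ in (4). The axioms \eqref{eq:lax} for $\tilde f$ are the equation $\rho\epsilon_f=1$ and the image of (4) under $H$.
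\end{proof}

\subsection{The problem attached to a weak morphism}
Let $A,B\in\g A$ and let $\mathbf f=(f,\bar f):EA\lto EB$ be any $w$-morphism. We define a tight problem $P(\mathbf f)$ on the fork $Q^2A\rightrightarrows QA\to A$ by
$$d=\epsilon_{QA},\qquad e=Q\epsilon_A,\qquad p=\epsilon_A,\qquad h=f^\sharp,\qquad\theta=\bar f^{\,\sharp}.$$
This makes sense since $\rho(hd)=b.Tf$ and $\rho(he)=fa$. The image of $P(\mathbf f)$ under $H$ is $(\mu_{HA},Ta,a,b.Tf,b.T\bar f)$. So the axioms \eqref{eq:lax} say that
\begin{equation}\label{eq:canonical}
(f,\bar f)\text{ is a $w$-cocone on }HP(\mathbf f),\text{ split by $\eta_{HA}$ and $\eta_{THA}$.}
\end{equation}
For a loose morphism $f$ of $\g A$ we write $P_f$ for $P(\tilde f)$. Its last two components are $h_f=\epsilon_B.Qf$ and $\theta_f=\epsilon_B.Q\epsilon_f$. By Lemma~\ref{lem:counit}.4, $(f,\epsilon_f)$ is a $w$-cocone on $P_f$, and it lies over the split cocone \eqref{eq:canonical}.

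\begin{Lemma}\label{lem:cocones}
For each $g:A\lto B$, the assignment $\psi\mapsto\rho\psi$ is a bijection between cocones $(g,\psi)$ on $P(\mathbf f)$ and algebra 2-cells $\mathbf f\To\tilde g$. A 2-cell $\gamma:g\To g'$ is a morphism $(g,\psi)\to(g',\psi')$ just when $H\gamma\circ\rho\psi=\rho\psi'$.
\end{Lemma}
\begin{proof}
The 2-cells $\psi:f^\sharp\To g.\epsilon_A$ correspond bijectively to the 2-cells $\beta=\rho\psi:f\To Hg$, and $\psi=\epsilon_g\circ\beta^\sharp$ by $(*)$. We have
$$\rho(\psi e)=\beta a,\qquad \rho\theta=\bar f,\qquad \rho(\psi d)=H\psi=H\epsilon_g\circ(b.T\beta).$$
So by $(*)$, equation \eqref{eq:cocone} for $\psi$ is equivalent to equation \eqref{eq:cell} for $\beta$. The last claim is another instance of $(*)$.
\end{proof}

\section{A universal property}

The orthogonality theorem of \cite[Section 5]{Bourke} uses limits to extend functors from tight to loose morphisms. Over a fixed base, a left $w$-adjoint serves the same purpose.

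\begin{Theorem}\label{thm:universal}
Let $w\in\{l,p,c\}$. Suppose that $H:\g A\to\f B$ has a left $w$-adjoint and that $G:\g C\to\f B$ strictly creates split $w$-extensions. Then for each 2-functor $R:\f A_\tau\to\f C_\tau$ with $G_\tau R=H_\tau$ there is a unique $\f F$-functor $K:\g A\to\g C$ with $K_\tau=R$ and $GK=H$.
\end{Theorem}
\begin{proof}
We omit $R$ from the notation when it is applied to $\epsilon_A$, $d$, $e$, $h_f$, $\theta_f$, or to a 1-cell or 2-cell in the image of $Q$.
\begin{enumerate}
\item For $f:A\lto B$, the tight problem $RP_f$ lies over $HP_f$. So the split $w$-cocone $(Hf,H\epsilon_f)$ lifts to a unique $w$-cocone $(Kf,\chi_f)$ on $RP_f$, and this is an extension. If $f$ is tight then $(Rf,1)$ is such a lifting. Hence $Kf=Rf$ and $\chi_f=1$ in that case.

\item Let $\alpha:f\To g$. Applying $\epsilon_B.Q(-)$ to Lemma~\ref{lem:counit}.3 gives
$$(\epsilon_B.Q\alpha.e)\circ\theta_f=\theta_g\circ(\epsilon_B.Q\alpha.d).$$
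It follows that $(Kg,\chi_g\circ(\epsilon_B.Q\alpha))$ is a cocone on $RP_f$. So there is a unique $K\alpha:Kf\To Kg$ with
\begin{equation}\label{eq:K}
(K\alpha.\epsilon_A)\circ\chi_f=\chi_g\circ(\epsilon_B.Q\alpha).
\end{equation}
Applying $G$ and whiskering by $\eta_{HA}$ shows that $GK\alpha=H\alpha$. If $f$ and $g$ are tight then $R\alpha$ satisfies \eqref{eq:K}, so $K\alpha=R\alpha$.

\item Given $f:A\lto B$ and $g:B\lto C$, put $\psi=(Kg.\chi_f)\circ(\chi_g.Qf)$. Lemma~\ref{lem:counit}.2 gives $\theta_{gf}=(h_g.Q\epsilon_f)\circ(\theta_g.Q^2f)$. We use interchange, and then the cocone equations for $\chi_f$ and $\chi_g$, to obtain
\begin{align*}
(\psi e)\circ\theta_{gf}
&=(Kg.\chi_f.e)\circ(\chi_g.Qf.e)\circ(h_g.Q\epsilon_f)\circ(\theta_g.Q^2f)\\
&=(Kg.\chi_f.e)\circ(Kg.\theta_f)\circ(\chi_g.e.Q^2f)\circ(\theta_g.Q^2f)\\
&=(Kg.\chi_f.d)\circ(\chi_g.d.Q^2f)=\psi d .
\end{align*}
So $(Kg.Kf,\psi)$ is a $w$-cocone on $RP_{gf}$. It lies over $(H(gf),H\epsilon_{gf})$, again by Lemma~\ref{lem:counit}.2. Therefore $K(gf)=Kg.Kf$ and $\chi_{gf}=\psi$.

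\item Pasting two instances of \eqref{eq:K} shows that a vertical composite of 2-cells $K\alpha$ and $K\beta$ satisfies \eqref{eq:K} for the corresponding composite of $\alpha$ and $\beta$. The same holds for horizontal composites, by the formula for $\chi_{gf}$ in Part 3. Identities satisfy \eqref{eq:K} trivially. Thus $K$ is an $\f F$-functor.

\item Any $K'$ with the stated properties sends $(f,\epsilon_f)$ to a lifting as in Part 1. So $K'f=Kf$ and $K'\epsilon_f=\chi_f$. By Lemma~\ref{lem:counit}.3 each $K'\alpha$ then satisfies \eqref{eq:K}, whence $K'=K$.\qedhere
\end{enumerate}
\end{proof}

Combining this with Propositions~\ref{prop:creates} and~\ref{prop:free} gives the following.

\begin{Corollary}
For any 2-monad $T$ on any 2-category $\f B$, the inclusion $\TAlg_s\to\fTAlg_w$ is the reflection of $\TAlg_s$ into the category of those $\f F$-categories over $\f B$ whose projection strictly creates split $w$-extensions.
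\end{Corollary}

\section{Monadicity}

We first extend the Eilenberg--Moore comparison and determine its behaviour on hom-categories. The main result, Theorem~\ref{thm:monadicity}, follows at once. We then specialise it to $\f F$-categories with limits, and finish with $\f F$-monads.

\subsection{The extended comparison}
\begin{Proposition}\label{prop:EM}
If $H:\g A\to\f B$ has a left $w$-adjoint then $E$ extends uniquely to an $\f F$-functor $E_w:\g A\to\fTAlg_w$. It is given by $E_wf=\tilde f$.
\end{Proposition}
\begin{proof}
Existence and uniqueness follow from Theorem~\ref{thm:universal} and Proposition~\ref{prop:creates}. Write $E_wf=(Hf,\bar f)$. Then $H\epsilon_f$ is an algebra 2-cell from the strict morphism $b.THf$ to $E_wf.a$, and its restriction along $\eta_{HA}$ is an identity. Proposition~\ref{prop:free} therefore gives $H\epsilon_f=\bar f.Ta.T\eta_{HA}=\bar f$.
\end{proof}

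These extensions are natural in $w$. For suppose that we have three classes of morphism $\f A_\tau\subseteq\f A_\lambda\subseteq\f A_\phi$ over $\f B$, and that $F$ is a left $p$-adjoint for $\f A_\lambda$ and a left $l$-adjoint for $\f A_\phi$. For $f\in\f A_\lambda$ the two definitions of $\epsilon_f$ agree by uniqueness, so $E_l$ restricts to $E_p$. The colax case is dual.

\begin{Theorem}\label{thm:local}
Let $w\in\{l,p,c\}$ and suppose that $H_\tau$ has a left 2-adjoint $F$. Then $E$ extends to an $\f F$-functor $\g A\to\fTAlg_w$ whose actions on loose hom-categories are
\begin{enumerate}
\item fully faithful,
\item equivalences, or
\item isomorphisms,
\end{enumerate}
if and only if $F$ is a left $w$-adjoint and $H$ respectively reflects, creates, or strictly creates split $w$-extensions.
\end{Theorem}
\begin{proof}
\emph{Sufficiency.} We consider the $\f F$-functor $E_w$ of Proposition~\ref{prop:EM}.

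(1) For $f:A\lto B$, the $w$-cocone $(f,\epsilon_f)$ on $P_f$ has split image and so is an extension. By Lemma~\ref{lem:cocones}, this says that each algebra 2-cell $\tilde f\To\tilde g$ equals $H\gamma$ for exactly one $\gamma:f\To g$.

(2) Let $\mathbf f=(f,\bar f):EA\lto EB$. By \eqref{eq:canonical} there are a $w$-cocone $(g,\psi)$ on $P(\mathbf f)$ and an invertible $\gamma:f\To Hg$ with $(\gamma a)\circ\bar f=H\psi$. Whiskering by $\eta_{HA}$ gives $\gamma=\rho\psi$. So $\gamma$ is an algebra 2-cell by Lemma~\ref{lem:cocones}, and $\mathbf f\cong E_wg$.

(3) A cocone $(g,\psi)$ on $P(\mathbf f)$ lying over $(f,\bar f)$ has $\rho\psi=1$. Hence $\psi=\epsilon_g$ and $E_wg=\mathbf f$. Conversely each $g$ with $E_wg=\mathbf f$ gives a $w$-cocone $(g,\epsilon_g)$ over $(f,\bar f)$. By strict creation there is therefore exactly one such $g$.

\emph{Necessity.} Let $E'$ extend $E$ and be locally fully faithful. It sends $FX$ to the free algebra on $X$, and tight morphisms to strict ones. The restriction functor $\rho$ for $H$ is the composite of $E'$ with that for $U$. So $F$ is a left $w$-adjoint by Proposition~\ref{prop:free}.

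Now let $P$ be a tight problem in $\g A$, so that $EP$ is a tight problem in $\fTAlg_w$. Then $E'$ induces a fully faithful functor from cocones on $P$ to cocones on $EP$, and this functor preserves and reflects $w$-cocones. It is an equivalence in case (2) and an isomorphism in case (3). Fully faithful functors reflect initial objects. So the stated property of $H=UE'$ follows in each case from Proposition~\ref{prop:creates}.
\end{proof}

\subsection{The monadicity theorem}
\begin{Theorem}\label{thm:monadicity}
Let $w\in\{l,p,c\}$ and let $H:\g A\to\f B$ be an $\f F$-functor to a 2-category. Then $H$ is $w$-monadic if and only if
\begin{enumerate}
\item $H_\tau$ is monadic;
\item its left 2-adjoint is a left $w$-adjoint of $H$;
\item $H$ strictly creates split $w$-extensions.
\end{enumerate}
In this case the equivalence $E_w:\g A\to\fTAlg_w$ extending $E$ is unique, and it is an isomorphism just when $H_\tau$ is strictly monadic.

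Furthermore $H$ is weakly $w$-monadic if and only if \textnormal{(1)} and \textnormal{(2)} hold and $H$ creates split $w$-extensions.
\end{Theorem}
\begin{proof}
Suppose that $E$ is a 2-equivalence. Then any $\f F$-functor extending it is essentially surjective on objects. So such an $\f F$-functor is an equivalence just when it acts by isomorphisms on loose hom-categories. Its loose part is a biequivalence just when it acts on them by equivalences. Now apply Theorem~\ref{thm:local} and Proposition~\ref{prop:EM}. Finally, an equivalence is an isomorphism just when it is bijective on objects.
\end{proof}

\subsection{In the presence of limits}
A \emph{cone} with vertex $Z$ on a 1-cell $f:A\to B$ is a triple $(x,\alpha,y)$, where $x:Z\to A$, $y:Z\to B$ and $\alpha:y\To fx$ is a $w$-cell. A morphism of cones is a pair of 2-cells $\xi:x\To x'$ and $\zeta:y\To y'$ with $(f\xi)\circ\alpha=\alpha'\circ\zeta$. The \emph{$\bar w$-limit} of $f$ is an object $W_f$ with a cone $(p,\lambda,q)$ inducing, for each $Z$, an isomorphism from the hom-category of maps $Z\to W_f$ to the category of cones. For a loose morphism of an $\f F$-category one also requires that $p$ and $q$ be tight and jointly detect tightness.

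A \emph{$w$-reflection} is an adjunction whose counit is an identity and whose unit is a $w$-cell. As shown in \cite[Section 4.2]{Bourke}, each $\bar w$-limit gives a $w$-reflection $p\dashv r$, with unit $\nu$, determined by
\begin{equation}\label{eq:r}
pr=1,\qquad qr=f,\qquad \lambda r=1,\qquad p\nu=1,\qquad q\nu=\lambda .
\end{equation}
We say that $H$ satisfies \emph{$w$-Refl} if, for each tight $p$, every $w$-reflection with left adjoint $Hp$ lifts uniquely to a $w$-reflection with left adjoint $p$. Each $U:\fTAlg_w\to\f B$ has this property \cite[Section 3.2]{Bourke}.

The first part of the next proof adapts an argument of \cite[Theorem 4.2]{BKP} and \cite[Lemma 2.5]{LS}; see also \cite{Bourke25}.

\begin{Lemma}\label{lem:limits}
Suppose that $\g A$ has $\bar w$-limits of loose morphisms and that $H_\tau$ has a left 2-adjoint $F$. Then
\begin{enumerate}
\item $F$ is a left $w$-adjoint;
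\item $H$ preserves $\bar w$-limits of loose morphisms;
\item if $E$ is 2-fully faithful then $E_w$ is locally fully faithful.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $g:FX\lto B$, with limit data as in \eqref{eq:r}, and put $v=(\rho r)^\sharp:FX\to W_g$. Comparing restrictions of tight morphisms gives $pv=1$ and $qv=(\rho g)^\sharp$. So $\kappa_g=\lambda v$ is a $w$-cell $(\rho g)^\sharp\To g$, and $\rho\kappa_g=\rho(\lambda r)=1$.

By Lemma~\ref{lem:criterion} it remains to check \eqref{eq:kappa} when $w=l$. A 2-cell $\alpha:t\To g$ with $t$ tight induces a tight $k:FX\to W_g$ with $pk=1$, $qk=t$ and $\lambda k=\alpha$. From $\nu k:k\To r$ we obtain $\delta=(\rho(\nu k))^\sharp:k\To v$. Comparing restrictions of 2-cells between tight morphisms gives $p\delta=1$ and $q\delta=(\rho\alpha)^\sharp$. By interchange,
$$\kappa_g\circ(\rho\alpha)^\sharp=(\lambda v)\circ(q\delta)=(gp\delta)\circ(\lambda k)=\alpha .$$

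(2) The category $\f B(Z,HW_f)\cong\f A_\tau(FZ,W_f)$ is isomorphic to that of the cones on $f$ with vertex $FZ$ and tight legs. By Part 1 and $(*)$, $\rho$ maps the latter isomorphically to the category of cones on $Hf$ with vertex $Z$. The composite isomorphism is the one induced by $(Hp,H\lambda,Hq)$.

(3) Let $f,g:A\lto B$, and suppose first that $w=p$. The projection $W_f\to A$ is a tight equivalence whose composite with $f$ is isomorphic to a tight morphism. Using this twice we find a tight equivalence $k$ such that $fk$ and $gk$ are both isomorphic to tight morphisms. Then $E_p$ is bijective on the 2-cells $fk\To gk$, and hence on the 2-cells $f\To g$.

Now let $w=l$ and write $f=qr$ with $p\dashv r$. Taking mates identifies 2-cells $f\To g$ with 2-cells $q\To gp$, and $E_l$ respects this identification. So we may assume that $f$ is tight. Since $E$ is fully faithful, $\epsilon_A$ is the coequaliser of $d,e:Q^2A\rightrightarrows QA$ in the underlying category of $\f A_\tau$. Tight morphisms $A\to W_g$ therefore correspond to tight morphisms $QA\to W_g$ which coequalise $d$ and $e$. By the universal property of $W_g$, it follows that $\alpha\mapsto\alpha.\epsilon_A$ is a bijection from the 2-cells $f\To g$ to the 2-cells $\psi:f\epsilon_A\To g\epsilon_A$ with $\psi d=\psi e$. These $\psi$ are the cocones $(g,\psi)$ on $P_f$, because $\theta_f=1$. By Lemma~\ref{lem:cocones} they correspond to the algebra 2-cells $\tilde f\To\tilde g$. The composite bijection sends $\alpha$ to $H\alpha$.
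\end{proof}

\begin{Theorem}\label{thm:limits}
Let $w\in\{l,p,c\}$. Suppose that $H_\tau$ is monadic and that $\g A$ has $\bar w$-limits of loose morphisms. Consider the condition
\begin{itemize}
\item[(W)] the underlying arrow of each $w$-morphism of $T$-algebras has a $\bar w$-limit in $\f B$.
\end{itemize}
\begin{enumerate}
\item If idempotents split in $\f B$ then \textnormal{(W)} holds.
\item $H$ is $w$-monadic if and only if \textnormal{(W)} and $w$-Refl hold.
\item $H$ is weakly $w$-monadic if and only if \textnormal{(W)} holds and each tight $p$, for which $Hp$ is the left adjoint of a $w$-reflection, has a loose right adjoint. (For $w=c$ exchange left and right.)
\end{enumerate}
\end{Theorem}
\begin{proof}
As $E$ is a 2-equivalence, it suffices to consider $w$-morphisms of the form $\mathbf f=(f,\bar f):EA\lto EB$.

(1) The arrow $b.Tf=H(f^\sharp)$ has a $\bar w$-limit by Lemma~\ref{lem:limits}.2. The assignments
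$$(x,\alpha,y)\mapsto(\eta_{HA}x,\alpha,y)\qquad\text{and}\qquad(z,\alpha,y)\mapsto(az,(\bar fz)\circ\alpha,y)$$
exhibit the category of cones on $f$ as a retract of that of cones on $b.Tf$, 2-naturally in the vertex. By the Yoneda lemma they determine an idempotent on the limit of $b.Tf$. A splitting of this idempotent is a limit of $f$.

(2) and (3), \emph{necessity.} In either case $\mathbf f\cong E_wg$ for some $g$, and $Hg$ has a $\bar w$-limit by Lemma~\ref{lem:limits}.2. This gives (W). The remaining conditions follow from $w$-Refl for $U$. Indeed adjunctions lift uniquely along a 2-functor which is an isomorphism on hom-categories, and right adjoints lift up to isomorphism along one which is an equivalence on hom-categories.

(2) and (3), \emph{sufficiency.} By Lemma~\ref{lem:limits}, $E_w$ exists and is locally fully faithful. Given $\mathbf f$, let $W$ be the $\bar w$-limit of $f$ in $\f B$, with data as in \eqref{eq:r}. As in \cite{Lack05}, the cone
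$$\big(a.Tp,\ (\bar f.Tp)\circ(b.T\lambda),\ b.Tq\big)$$
induces a map $z:TW\to W$. The equations $z.\eta_W=1$ and $z.\mu_W=z.Tz$ can be checked after composing with $p$, $q$ and $\lambda$. There they follow from the algebra axioms for $a$ and $b$ and from \eqref{eq:lax}. By construction $p$ and $q$ are strict, and $\lambda$ is an algebra 2-cell $q\To\mathbf fp$. After replacing $W$ by an isomorphic object we may assume that $(W,z)=EZ$, $p=Ep'$ and $q=Eq'$.

Let $r'$ be a right adjoint of $p'$, with counit $\sigma$, and consider the algebra 2-cell
$$\beta=(\mathbf f.E_w\sigma)\circ(\lambda.E_wr'):E_w(q'r')\To\mathbf f .$$
By uniqueness of adjoints there is an isomorphism $\iota:Hr'\cong r$ with $H\sigma=p\iota$. The 2-cell underlying $\beta$ is then $(fp\iota)\circ(\lambda.Hr')=(\lambda r)\circ(q\iota)=q\iota$. This is invertible, which proves (3). Under $w$-Refl we may take $\iota=1$, and then $E_w(q'r')=\mathbf f$.

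It remains to show that $w$-Refl makes $E_w$ injective on parallel 1-cells. If $E_wf=E_wg$ then there is an invertible $\gamma:f\To g$ with $H\gamma=1$. If $(p,\lambda,q)$ is a limit cone on $f$, then $(p,(\gamma p)\circ\lambda,q)$ is a limit cone on $g$. These give $w$-reflections $p\dashv r_1$ and $p\dashv r_2$ with $qr_1=f$ and $qr_2=g$. The two cones have the same image under $H$, and it is a limit cone by Lemma~\ref{lem:limits}.2. So the two reflections have the same image, by \eqref{eq:r}. Now $w$-Refl gives $r_1=r_2$, whence $f=g$.
\end{proof}

Since (B3) implies (W), Part 2 contains Bourke's theorem. It shows that both $w$-Morph and local faithfulness can be omitted from (B4). That local faithfulness is avoidable, by a longer argument, was remarked in \cite[Section 5]{Bourke}.

\subsection{$\f F$-monads}
The completeness hypotheses can also be removed from the theorem for $\f F$-monads in \cite[Section 6.3]{Bourke}. If $T$ is an $\f F$-monad on $\g B$, the loose part of $\fTAlg_w$ is the full sub-2-category of $T_\lambda\textnormal{-Alg}_w$ on the algebras with tight structure map. Its tight morphisms are the strict ones which are tight in $\g B$. The case $w=s$ is the Eilenberg--Moore $\f F$-category.

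Let $\f A_\tau\subseteq\f A_\lambda\subseteq\f A_\phi$ be locally full inclusions of 2-categories with the same objects. Write $\g A_{\tau,\lambda}$, $\g A_{\lambda,\phi}$ and $\g A_{\tau,\phi}$ for the resulting $\f F$-categories.

\begin{Corollary}
Let $H:\f A_\phi\to\f B_\lambda$ restrict to an $\f F$-monadic $\f F$-functor $\g A_{\tau,\lambda}\to\g B$, with $\f F$-monad $T$. The comparison $\g A_{\tau,\lambda}\to\fTAlg_s$ extends to an equivalence $\g A_{\tau,\phi}\to\fTAlg_w$ over $\g B$ if and only if $H:\g A_{\lambda,\phi}\to\f B_\lambda$ has a left $w$-adjoint and strictly creates split $w$-extensions.
\end{Corollary}
\begin{proof}
To extend the comparison is to extend its loose part $\f A_\lambda\to T_\lambda\textnormal{-Alg}_s$ to a 2-functor $\f A_\phi\to T_\lambda\textnormal{-Alg}_w$ over $\f B_\lambda$. The tight part is already a 2-equivalence. So the result is an equivalence just when this 2-functor is an isomorphism on hom-categories. Apply Theorem~\ref{thm:local}.3 to $\g A_{\lambda,\phi}$.
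\end{proof}

\section{Examples and applications}

We begin with two situations from \cite{Bourke}. The first shows that condition (3) of Theorem~\ref{thm:monadicity} can be checked, like Beck's condition, with no knowledge of the 2-monad. The second was left outside the scope of the theory there. We end by showing that the hypotheses are needed.

\subsection{Monoids in a monoidal 2-category}
Let $\f C$ be a monoidal 2-category, written as though strict. Let $V:\fMon(\f C)_w\to\f C$ be the forgetful $\f F$-functor from monoids, with their strict and $w$-morphisms. In \cite[Section 7.3]{Bourke} it is shown that $V$ is $w$-monadic if $V_\tau$ has a left 2-adjoint and $\f C$ has pie limits.

We write $m_n$ for the $n$-fold multiplication of any monoid. A lax monoid morphism $f$ has iterated constraints $f_n:m_nf^n\To fm_n$ for $n\geq0$, with $f_1=1$ and
\begin{equation}\label{eq:mon}
f_{i+j}=\big(f_2.(m_i\otimes m_j)\big)\circ\big(m_2.(f_i\otimes f_j)\big).
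\end{equation}
Conversely these equations contain the axioms for $f_2$ and $f_0$. A monoid transformation $\alpha:f\To g$ is a 2-cell with $(\alpha m_n)\circ f_n=g_n\circ(m_n\alpha^n)$ for all $n$.

\begin{Theorem}
For any monoidal 2-category $\f C$ and any $w\in\{l,p,c\}$, the $\f F$-functor $V$ strictly creates split $w$-extensions. It is therefore $w$-monadic if and only if it has a left $w$-adjoint. This is so, for instance, if $\f C$ has countable coproducts which are preserved by $\otimes$ in each variable.
\end{Theorem}
\begin{proof}
Let $P$ be a tight problem and $(f,\phi)$ a split $w$-cocone on $VP$. Since $(-)^n$ is a 2-functor, $(m_nf^n,m_n\phi^n)$ is a split cocone, and $(fm_n,\phi m_n)$ is a cocone on the same problem. So there is a unique 2-cell $f_n$ with
$$(f_n.p^n)\circ(m_n\phi^n)=\phi m_n ,$$
namely the $w$-cell $\phi.m_n.s_0^n$. The identity solves this equation when $n=1$, and the right side of \eqref{eq:mon} solves it when $n=i+j$. Thus the $f_n$ form the unique $w$-morphism structure on $f$ for which $\phi$ is a monoid transformation.

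Given another cocone $(g,\psi)$ on $P$, let $\gamma:f\To g$ be the induced 2-cell in $\f C$. Both $(\gamma m_n)\circ f_n$ and $g_n\circ(m_n\gamma^n)$ give $\psi m_n$ on whiskering by $p^n$ and precomposing with $m_n\phi^n$. So $\gamma$ is a monoid transformation. This proves strict creation. By the enriched Beck theorem, $V_\tau$ is strictly monadic whenever it has a left 2-adjoint \cite[Section 7.3]{Bourke}. The second claim now follows from Theorem~\ref{thm:monadicity}.

Under the last hypothesis $FX=\sum_nX^n$, with injections $m_n\eta^n$. For $g:FX\lto B$ define $\kappa_g$ to be the $w$-cell $g_n\eta^n$ on the summand $X^n$. It is a monoid transformation $(\rho g)^\sharp\To g$, as one sees on the summands $X^i\otimes X^j$ using \eqref{eq:mon}. Also $\rho\kappa_g=g_1\eta=1$. A monoid transformation $\alpha:t\To g$ with $t$ strict satisfies $\alpha m_n=g_n\circ(m_n\alpha^n)$. Whiskering by $\eta^n$ gives \eqref{eq:kappa} on each summand. So Lemma~\ref{lem:criterion} applies.
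\end{proof}

\subsection{Finitary 2-functors}
Let $\g A$ consist of the 2-functors $\Cat\to\Cat$ which preserve filtered colimits. Its tight and loose morphisms are the 2-natural and the pseudonatural transformations. Let $H:\g A\to[\mathrm{ob}\,\Cat_f,\Cat]$ evaluate at a skeleton $\Cat_f$ of the finitely presentable categories. Bourke observes in \cite[Section 7.4]{Bourke} that $H_\tau$ is monadic, but that the comparison on pseudonatural transformations is a biequivalence and not a 2-equivalence. We show that weak $p$-monadicity is an instance of Theorem~\ref{thm:limits}.

The pseudolimit $W$ of $f:M\lto N$, taken among all 2-functors, is pointwise. An object of $WX$ is a triple $(x\in MX,\ \alpha:y\cong f_Xx,\ y\in NX)$, and the functorial action uses the pseudonaturality constraints of $f$. For a filtered diagram $(X_i)$ the comparison $\mathrm{colim}\,WX_i\to W(\mathrm{colim}\,X_i)$ is an equivalence, since the projection $W\to M$ is a pointwise equivalence. It is also bijective on objects. Indeed $x$, $y$ and, after cancelling an invertible constraint, $\alpha$ all come from some stage $i$, uniquely up to passing to a later stage. So $W$ lies in $\g A$, and $\g A$ has pseudolimits of loose morphisms.

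Idempotents split in the base. Finally let $p$ be tight with $Hp$ an equivalence. Each component of $p$ is a filtered colimit of equivalences, and so an equivalence. Hence $p$ has a pseudonatural adjoint inverse, and Theorem~\ref{thm:limits}.3 applies.

\subsection{Three non-examples}
In each base below all 2-cells are invertible, so the examples serve for $w=l,p,c$ at once. The first shows that (B3) cannot be deleted from Bourke's theorem, nor (W) from Theorem~\ref{thm:limits}.

\begin{Example}\label{ex:base}
An object of $\f B$ is a poset with least element $0$ and greatest element $1$, together with an equivalence relation $\sim$. We require that it \emph{either is a single point or has at least two $\sim$-classes}. The 1-cells are the monotone functions preserving $\sim$. There is a unique 2-cell $f\To g$ if $fx\sim gx$ for all $x$, and otherwise there is none.

Let $T$ adjoin a new least and a new greatest element, each $\sim$-related only to itself. This is a 2-monad on $\f B$, and each object has exactly one algebra structure. A 1-cell $f$ is strict if it preserves $0$ and $1$. It is a $w$-morphism if $f0\sim0$ and $f1\sim1$.

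Obtain $\g A$ from $\fTAlg_w$ by deleting the loose morphisms from a point to an object which is not a point. The remaining morphisms are closed under composition and include the strict ones. So the forgetful $H:\g A\to\f B$ satisfies (B1).

For $f:A\lto B$ in $\g A$, put $W=\{(x,y)\in A\times B:y\sim fx\}$ with the componentwise structure. It contains $(0,0)$ and $(1,1)$. If $A$ is a point then so are $B$ and $W$. Otherwise $W$ has at least two classes, since it maps onto $A$. Thus $W\in\f B$, and it is the $\bar w$-limit of $f$ in $\f B$. A map into $W$ is strict, or is a morphism of $\g A$, just when both of its components are. This gives (B2).

Every adjunction in $\f B$ is an adjoint equivalence, and an object equivalent to a point is a point. So the doctrinal liftings which exist uniquely in $\fTAlg_w$ all lie in $\g A$. Since $H$ is also locally faithful and reflects identity 2-cells, (B4) holds by \cite[Section 3.2]{Bourke}.

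Now let $B=\{0<m<1\}$ with classes $\{0,1\}$ and $\{m\}$. The map from the point which picks out $0$ is a $w$-morphism, but $\g A$ has no morphism from the point to $B$. So $H$ is not even weakly $w$-monadic.
\end{Example}

For the other two examples put $C=\mathbb Z/2$ and let $\f B$ have sets and functions as its objects and 1-cells. There are 2-cells $f\To g:X\to Y$ only when $f=g$, and these are the functions $X\to C$. Vertical composition is addition. Whiskering on one side is precomposition of functions, and on the other side has no effect. Let $T=C\times-$ be the 2-monad for $C$-sets. By \eqref{eq:lax}, the $w$-endomorphisms of the one-point algebra are the two homomorphisms $C\to C$. By \eqref{eq:cell} they are not isomorphic.

\begin{Example}
Let $\g A\subseteq\fTAlg_w$ be locally full on the morphisms isomorphic to strict ones. Conditions (1) and (2) of Theorem~\ref{thm:monadicity} hold, but $H$ is not weakly $w$-monadic.

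An ordinary Kan extension along $p:X\to A$ exists in $\f B$ only if $p^*:C^A\to C^X$ is bijective, that is, only if $p$ is invertible. By transport of structure, every Kan extension in $\f B$ of one tight morphism along another therefore lifts uniquely to a Kan extension in $\g A$. So the data $d,e,\theta$ cannot be omitted from condition (3).
\end{Example}

\begin{Example}
Let the objects of $\g A$ be the $T$-algebras, and let a loose morphism be a function equipped with \emph{two} $w$-morphism structures. The 2-cells are those compatible with both structures, and a morphism is tight if both are strict. Condition (1) is clear, and (3) follows by applying Proposition~\ref{prop:creates} to each structure. But the one-point algebra now has four pairwise non-isomorphic endomorphisms, so $H$ is not weakly $w$-monadic. Thus condition (2) does not follow from the other two.
\end{Example}

\end{document}
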